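\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{({#1}\,|\,{#2})}
\newcommand{\dual}[2]{\langle{#1},{#2}\rangle}

\begin{document}
\title[Final value problems with time-dependent forms]{Final value problems for non-autonomous parabolic equations\\ and the optimal time regularity for their well-posedness}
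\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The well-posedness theorem of Christensen and Johnsen for parabolic final value problems is extended to time-dependent Lax--Milgram operators, under optimal conditions on the time regularity. If the principal part is symmetric, Osgood continuity is shown to suffice. For equations in divergence form this removes all spatial regularity from the known backward uniqueness theorems of Osgood type, and it comes with a stability estimate of optimal form. For general forms, quasi-analyticity is shown to be the exact condition within a scale of Denjoy--Carleman classes: in every other class of the scale, uniqueness can be destroyed by adding a small time-dependent operator of rank one to an autonomous Lax--Milgram operator. The results of Osgood type rest on a differential inequality for a quotient formed with the resolvent. Inhomogeneous Dirichlet problems on arbitrary open sets are treated as an application.
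\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the amount of regularity in time that a parabolic equation must have for its final value problem to be well posed.

A model case, on an open set $\Omega\subset\R^n$, is the problem
\begin{equation}\label{model}
\left\{
\begin{aligned}
 \partial_tu-\operatorname{div}(\mathbf a\nabla u+\mathbf c\,u)+\mathbf b\cdot\nabla u+c_0u&=f &&\text{in }\,]0,T[\,\times\Omega,\\
 u&=g &&\text{on }\,]0,T[\,\times\partial\Omega,\\
 u(T)&=u_T &&\text{in }\Omega.
\end{aligned}
\right.
\end{equation}
The coefficients are bounded measurable functions of $(t,x)$, and the matrix $\mathbf a$ is Hermitian and uniformly positive definite. One may think of recovering the temperature history of a composite body, whose conductivity jumps in space and drifts in time.

\subsection{Background}
Christensen and Johnsen \cite{CJ18} proved that the problem $u'+Au=f$, $u(T)=u_T$ is well posed when $A$ is a $V$-elliptic Lax--Milgram operator independent of $t$. Their data space is defined by the compatibility condition $u_T-y_f\in D(e^{TA})$, where $y_f$ is the final state produced by $f$ alone, and it carries the corresponding graph norm. Johnsen \cite{Joh19a,Joh19b} extended this to coercive $A$ and formulated the result as an isomorphism. The decisive point in these papers is that an analytic semigroup consists of injective operators.

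For time-dependent operators the corresponding point is backward uniqueness. Lions and Malgrange \cite{LM60} proved it for forms whose principal part is symmetric and differentiable in $t$. For \eqref{model}, this classical theory covers matrices $\mathbf a$ that are Lipschitz in $t$ and merely bounded in $x$.

Below Lipschitz continuity, one uses a \emph{modulus} $\mu$. By this we mean a continuous, concave, non-decreasing function on $[0,\infty[\,$ with $\mu(0)=0$ and $\mu(1)=1$. It is an \emph{Osgood} modulus if
\begin{equation}\label{osgood}
 \int_0^1\frac{ds}{\mu(s)}=\infty .
\end{equation}
Mandache \cite{Man98}, improving on Miller \cite{Mil74}, showed that backward uniqueness can fail whenever \eqref{osgood} fails. Conversely, Del Santo and Prizzi proved uniqueness on $\R^n$ for real $\mathbf a$ that are Osgood continuous in $t$ and $C^2$ in $x$ \cite{DP05}, or Lipschitz in $x$ \cite{DP15}. The weakest spatial hypothesis known to us is that of Del Santo, J\"ah and Paicu \cite{DJPa15}, who require the modulus $\sqrt{\mu(s^2)}$ in $x$, together with some technical conditions. The spatial regularity is used in these works to estimate commutators with Littlewood--Paley projections.

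We show that \emph{no} regularity in $x$ is needed. Indeed, the Osgood condition suffices for abstract forms.

\subsection{The Abstract Final Value Problem}
Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of separable complex Hilbert spaces, with norms $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$. We consider operators $\A(t)\in\B(V,V^*)$, $0\le t\le T$, such that $\dual{\A(t)v}{w}$ is measurable in $t$ for all $v,w\in V$ and, with constants $C_j>0$,
\begin{equation}\label{coercive}
 \|\A(t)\|\le C_1,\qquad \Re\dual{\A(t)v}{v}\ge C_2\|v\|^2-C_3|v|^2 .
\end{equation}
Given $f\in L_2(0,T;V^*)$ and $u_T\in H$, the problem is to solve
\begin{equation}\label{fvp}
 u'+\A(t)u=f,\qquad u(T)=u_T
\end{equation}
in the space
\[
 X=L_2(0,T;V)\cap C([0,T];H)\cap H^1(0,T;V^*).
\]
We write $U(t,s)\in\B(H)$, $s\le t$, for the evolution operators of the homogeneous equation. Moreover, $u_f\in X$ is the solution of $u'+\A u=f$, $u(0)=0$, and $y_f=u_f(T)$.

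We say that $\A$ has a \emph{symmetric principal part} if $\A=\cS+\cB$, where $\cS\colon[0,T]\to\B(V,V^*)$ is norm continuous, each form $\dual{\cS(t)v}{w}$ is Hermitian, and
\begin{equation}\label{split}
\begin{gathered}
 \|v\|^2\le\dual{\cS(t)v}{v}\le M\|v\|^2,\\
 |\dual{\cB(t)v}{w}|\le\beta(t)\bigl(\|v\|\,|w|+|v|\,\|w\|\bigr),\qquad \beta\in L_2(0,T).
\end{gathered}
\end{equation}
The lower constant $1$ only normalises the norm of $V$.

Given a sequence $1=\ell_0\le\ell_1\le\ell_2\le\dots$, we denote by $C^\ell$ the Denjoy--Carleman class of smooth Banach space valued functions $\varphi$ on a compact interval such that, for some $K$,
\[
 \sup_t\|\varphi^{(n)}(t)\|\le K^{n+1}\,n!\,\ell_n^{\,n}\qquad\text{for all }n\ge0 .
\]
Thus $\ell_n=1$ gives the analytic class, and $\ell_n=n^{s-1}$ gives the Gevrey class of order $s$.

The two alternative hypotheses are the following.
\begin{itemize}
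\item[(O)] $\A$ has a symmetric principal part, and for some Osgood modulus $\mu$ and some integrable $m\colon[0,T]\to[0,\infty]$,
\begin{equation}\label{Ocond}
 \|\cS(t)-\cS(r)\|\le\bigl(m(r)+m(t)\bigr)\mu(t-r)+\int_r^tm(s)\,ds\qquad\text{for }r<t.
\end{equation}
\item[(QA)] $\A\in C^\ell([0,T];\B(V,V^*))$ for a sequence with $\sum_{n\ge1}1/(n\ell_n)=\infty$.
\end{itemize}
Constant $m$ in (O) covers plain Osgood continuity. The general form also covers integrable derivatives $\cS'$, as well as the degeneration at the final time allowed in \cite{DP21}, where $m(t)=c(T-t)^{\alpha-1}$.

\begin{Theorem}\label{main-thm}
Assume \eqref{coercive} and either \textup{(O)} or \textup{(QA)}. Then every $U(t,s)$ is injective and has dense range. Problem \eqref{fvp} is solvable in $X$ if and only if
\begin{equation}\label{cc}
 u_T-y_f\in D(U(T,0)^{-1}),
\end{equation}
and the only solution is then
\begin{equation}\label{sol}
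 u(t)=U(t,0)\,U(T,0)^{-1}(u_T-y_f)+u_f(t).
\end{equation}
The data satisfying \eqref{cc} form a Hilbert space $Y$ with the norm given by
\begin{equation}\label{Ynorm}
 \|(f,u_T)\|_Y^2=|u_T|^2+\int_0^T\|f\|_*^2\,dt+\bigl|U(T,0)^{-1}(u_T-y_f)\bigr|^2,
\end{equation}
and $u\mapsto(u'+\A u,u(T))$ is an isomorphism $X\to Y$.
\end{Theorem}

Constant $\A$ satisfy (QA), so the theorem contains \cite[Thm.~1]{CJ18} and its coercive extension. The new case is (O). The sufficiency of (QA) rests on time regularity of a classical kind, cf.\ \cite{Tan67}. What is new about (QA) is that it cannot be relaxed, as stated in part (b) of the next result.

\begin{Theorem}\label{sharp-thm}
In each of the following cases one can find a Gelfand triple, a family $\A(t)$ as described, and $u\in X$ with $u'+\A u=0$, $u(0)\ne0$ and $u(T)=0$.
\begin{itemize}
\item[(a)] A modulus $\mu$ violating \eqref{osgood} is given. The $\A(t)$ are symmetric and uniformly $V$-elliptic, with $\|\A(t)-\A(r)\|\le c\mu(|t-r|)$.
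\item[(b)] A sequence with $\sum1/(n\ell_n)<\infty$ and a number $\gamma>0$ are given. The family is
\[
 \A(t)v=\A_0v+\ip{v}{\chi}\,b(t),\qquad \chi\in H,\quad b\in C^\ell([0,T];H),\quad |\chi|\,|b(t)|\le\gamma,
\]
where $\A_0\in\B(V,V^*)$ is $V$-elliptic and $|\Im\dual{\A_0v}{v}|\le\gamma\Re\dual{\A_0v}{v}$.
\end{itemize}
\end{Theorem}

Hence the conclusion of Theorem~\ref{main-thm} holds for all families of class $C^\ell$ \emph{if and only if} $C^\ell$ is quasi-analytic. In particular, symmetry of the principal part cannot be omitted from the Lions--Malgrange theorem, even for $C^\infty$ or Gevrey forms with arbitrarily small angle.

Part (a) is known from \cite{Man98}. We include a short abstract construction, because it also shows that two further results are optimal.

\subsection{Stability and a Borderline Case}
The first of these results concerns stability in the norm of $H$. For $\lambda\ge1$ define $\tau(\lambda)\in\,]0,1]$ and $\Theta(\lambda)$ by
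\begin{equation}\label{tau}
 \tau(\lambda)\,\mu(\tau(\lambda))=\frac1\lambda,\qquad \Theta(\lambda)=\int_1^\lambda\tau(r)^2\,dr .
\end{equation}
The function $\Theta$ is unbounded precisely when $\mu$ is an Osgood modulus; cf.\ Lemma~\ref{tau-lem}.

\begin{Theorem}\label{stab-thm}
Let $\mu$ be an Osgood modulus, and let $\A$ have a symmetric principal part with $\beta\le L$ and $\|\cS(t)-\cS(r)\|\le L\mu(|t-r|)$, where $L>0$. For a solution $u\in X$ of $u'+\A u=0$ with $u(0)\ne0$, put $\nu(t)=1+\log_+(|u(0)|/|u(t)|)$. Then
\begin{equation}\label{stab}
 \Theta(\nu(T))\le\Theta\Bigl(\frac Tt\,\nu(t)\Bigr)+C\qquad\text{for }0<t\le T,
\end{equation}
where $C$ depends only on $\mu$, $L$, $M$ and $T$.

If $\mu(s)/s\to\infty$ for $s\to0$, this statement becomes false when $\Theta$ is replaced by any $C^1$-function $\tilde\Theta$ with $\tilde\Theta'(\lambda)/\Theta'(\lambda)\to\infty$ for $\lambda\to\infty$.
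\end{Theorem}

The second result concerns H\"older continuous coefficients whose Lipschitz constant grows like $(T-t)^{-1}$. This borderline case is described as essentially open in \cite[Sect.~1]{DP21}. For abstract forms the answer depends on the product of two constants.

\begin{Theorem}\label{border-thm}
There are absolute constants $c_1,c_2>0$ with the following properties. Let $\A$ satisfy \eqref{coercive} and have a symmetric principal part $\cS$ that is H\"older continuous of order $\alpha\in\,]0,1[\,$, with
\[
 \|\cS(t)-\cS(r)\|\le\Gamma\,\frac{t-r}{T-t}\qquad\text{for }0\le r<t<T .
\]
If $\Gamma(1-\alpha)<c_1$, then every $U(t,s)$ is injective. On the other hand, for each $\alpha$ there is such a family with $\Gamma(1-\alpha)=c_2$ for which $U(T,0)$ is not injective.
\end{Theorem}

In particular, uniqueness holds for every $\Gamma$ if $\cS$ is H\"older continuous of all orders $\alpha<1$.

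\subsection{Contents}
Section~\ref{prel-sect} collects the results that are used without proof. Injectivity of the evolution operators is shown in Section~\ref{inj-sect}, where Proposition~\ref{key-prop} is the central step. Well-posedness and stability follow in Section~\ref{fvp-sect}, and they are applied to \eqref{model} in Section~\ref{pde-sect}. The counter-examples are constructed in Section~\ref{opt-sect}. Section~\ref{final-sect} discusses the scope of the results and the origin of the methods.

\section{Preliminaries}\label{prel-sect}
The inner product of $H$ is $\ip{\cdot}{\cdot}$, and $\dual{\cdot}{\cdot}$ is its extension to $V^*\times V$. Norms of operators refer to $\B(V,V^*)$ unless the context shows otherwise. The letter $c$ denotes positive constants that need not be the same at each occurrence.

\subsection{Initial Value Problems}
We use the following results of Lions; cf.\ \cite[Ch.~3]{LM72}. Under \eqref{coercive}, the map
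\begin{equation}\label{lions}
 u\mapsto(u'+\A u,\,u(0))\quad\text{is an isomorphism}\quad X\to L_2(0,T;V^*)\oplus H .
\end{equation}
For $u,v\in X$ the function $\ip{u}{v}$ is absolutely continuous, with
\begin{equation}\label{leibniz}
 \tfrac{d}{dt}\ip{u}{v}=\dual{u'}{v}+\overline{\dual{v'}{u}} .
\end{equation}
Applied on subintervals, \eqref{lions} defines the operators $U(t,s)$. They satisfy $U(t,r)U(r,s)=U(t,s)$, and by \eqref{leibniz} they are uniformly bounded in $\B(H)$. A \emph{free solution} on an interval is a solution of $u'+\A u=0$ in the space $X$ of that interval.

Where $u(t)\in V\setminus\{0\}$, the Dirichlet quotient is
\[
 N(t)=\|u(t)\|^2/|u(t)|^2 .
\]
For a free solution, $-(\log|u|)'=\Re\dual{\A u}{u}/|u|^2$. So \eqref{split} gives, a.e.\ where $u\ne0$,
\begin{equation}\label{energy}
 \tfrac12N-2\beta^2\le-(\log|u|)'\le(M+1)N+\beta^2 .
\end{equation}

\subsection{Regularity Classes}
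The Denjoy--Carleman theorem \cite[Thm.~1.3.8]{Hor83} is needed in this form: if $\sum1/(n\ell_n)=\infty$, then a scalar function of class $C^\ell$ on an interval is zero if it vanishes to infinite order at one point. The point may be an end point, as one can extend by zero.

For a modulus $\mu$, concavity shows that $\mu(s)/s$ is non-increasing, so $\mu(s)\ge s$ on $[0,1]$.

\begin{Lemma}\label{tau-lem}
The function $\tau$ in \eqref{tau} is locally Lipschitz and decreases to $0$, with $0\le-\tau'\le\tau/\lambda$ a.e. For $1\le\lambda\le\tilde\lambda$,
\begin{gather}
 \int_{\tau(\tilde\lambda)}^{\tau(\lambda)}\frac{ds}{\mu(s)}\le\Theta(\tilde\lambda)-\Theta(\lambda)\le2\int_{\tau(\tilde\lambda)}^{\tau(\lambda)}\frac{ds}{\mu(s)},\label{Theta1}\\
 \Theta(\tilde\lambda)-\Theta(\lambda)\le\frac{\tau(\lambda)}{\mu(\tau(\lambda))}\log\frac{\tilde\lambda}{\lambda}\le\log\frac{\tilde\lambda}{\lambda}.\label{Theta2}
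\end{gather}
\end{Lemma}
\begin{proof}
Clearly $\tau$ decreases to $0$. Hence $\lambda\tau=1/\mu(\tau)$ is non-decreasing in $\lambda$, while $\lambda\tau^2=\tau/\mu(\tau)\le1$ is non-increasing. The latter fact gives \eqref{Theta2}. Together they show that $\tau$ is locally Lipschitz with $\tau/(2\lambda)\le-\tau'\le\tau/\lambda$. As $\tau/\lambda=\tau^2\mu(\tau)$, this means $\tau^2/2\le-\tau'/\mu(\tau)\le\tau^2$, and integration gives \eqref{Theta1}.
\end{proof}

\section{Injectivity of the Evolution Operators}\label{inj-sect}
The classical proof of backward uniqueness differentiates the Dirichlet quotient. If $\cS$ is replaced by a regularisation $\tilde\cS$, that method needs the error $(\tilde\cS-\cS)u$ to lie in $H$, but here it only lies in $V^*$. We therefore differentiate the quotient
\[
 p=\lambda\,\ip{u}{(\tilde\cS+\lambda)^{-1}u}\big/|u|^2
\]
instead. It measures the proportion of $u$ at frequencies below $\lambda$. Both $\lambda$ and the scale of regularisation will vary with $t$.

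\subsection{The Resolvent Quotient}
Let $\A$ have a symmetric principal part, and set $\cS(t)=\cS(0)$ for $t<0$. Fix once and for all $\phi\in C_0^\infty(\,]0,1[\,)$ with $\phi\ge0$ and $\int\phi=1$, and put $C_\phi=\max(\phi+|\phi'|+|(\theta\phi)'|)$. For $\eps>0$ let
\begin{equation}\label{omega}
 \Sigma(t,\eps)=\int_0^1\phi(\theta)\cS(t-\theta\eps)\,d\theta,\qquad
 \omega(t,\eps)=C_\phi\int_0^1\|\cS(t)-\cS(t-\theta\eps)\|\,d\theta .
\end{equation}
The function $\omega$ is continuous, and it tends to $0$ with $\eps$, uniformly in $t$. The operator $\Sigma$ is symmetric, obeys the same bounds as $\cS$ in \eqref{split}, and is $C^1$ in operator norm. Indeed, $\eps\partial_t\Sigma$ and $-\eps\partial_\eps\Sigma$ are obtained by replacing $\phi$ by $\phi'$ and $(\theta\phi)'$ in \eqref{omega}. These two functions have integral $0$, so
\begin{equation}\label{Sigma}
 \|\Sigma(t,\eps)-\cS(t)\|\le\omega(t,\eps),\qquad \|\partial_t\Sigma\|+\|\partial_\eps\Sigma\|\le\omega(t,\eps)/\eps .
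\end{equation}

\begin{Proposition}\label{key-prop}
Let $\eps$ and $\lambda$ be positive Lipschitz functions on $[t_0,t_1]\subset[0,T]$, and write $\omega=\omega(t,\eps(t))$. Suppose that a.e.
\begin{gather}
 |\eps'|\le1,\qquad \omega\le\tfrac18,\qquad 0\le\lambda'\le\tfrac14\lambda^2,\label{H1}\\
 \frac\omega\eps+4\lambda\omega^2+25\beta^2\le\frac3{16}\frac{\lambda'}{\lambda}+\eta,\label{H2}
\end{gather}
where $\eta\ge0$ and $\int_{t_0}^{t_1}\eta\,dt\le\frac14$. Let $u$ be a free solution on $[t_0,t_1]$ with $u(t_0)\in V\setminus\{0\}$ and $\lambda(t_0)\ge3MN(t_0)$. Then $u$ has no zero in $[t_0,t_1]$, and
\begin{equation}\label{Nint}
 \int_{t_0}^{t_1}N\,dt\le1+3\int_{t_0}^{t_1}\lambda\,dt .
\end{equation}
\end{Proposition}

\begin{proof}
Let $I$ be the largest subinterval of $[t_0,t_1]$ that contains $t_0$ and no zero of $u$. Put $\tilde\cS(t)=\Sigma(t,\eps(t))$ and $G=\tilde\cS+\lambda$. Then $G(t)\colon V\to V^*$ is a symmetric isomorphism with
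\begin{equation}\label{Glow}
 \dual{Gv}{v}\ge\|v\|^2+\lambda|v|^2 .
\end{equation}
Both $G$ and $G^{-1}$ are Lipschitz and a.e.\ differentiable in operator norm. By \eqref{Sigma} and \eqref{H1} we have $\|\tilde\cS'\|\le\omega/\eps$. On $I$ we define
\[
 w=G^{-1}u,\qquad P=\dual{u}{w},\qquad Q=|u|^2,\qquad q=P/Q,\qquad p=\lambda q .
\]
From \eqref{Glow} we get $\|w\|^2+\lambda|w|^2\le P\le|u|\,|w|$, so $0<p\le1$. The function $P$ is absolutely continuous because $u\in H^1(t_0,t_1;V^*)$, and so is $Q$ by \eqref{leibniz}. Hence $p$ is locally absolutely continuous on $I$.

\emph{Step 1: Algebraic relations.} At the times when $u(t)\in V$, let
\[
 R=\dual{Gu}{u},\qquad z=w-qu,\qquad E=qR-Q .
\]
Since $\dual{Gu}{w}=Q$ and $\dual{Gw}{w}=P=qQ$,
\begin{equation}\label{alg}
 \ip{u}{z}=0,\qquad \dual{Gu}{z}=-E,\qquad \dual{Gz}{z}=qE .
\end{equation}
In particular $E\ge0$ and $|w|^2=|z|^2+q^2Q$. Apply \eqref{Glow} to $u$, $w$ and $z$, and use $|z|\le|w|$. This gives
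\begin{equation}\label{norms}
 \|u\|^2\le\frac{E+Q}{q},\qquad\|w\|^2\le qQ,\qquad\|z\|^2\le qE,\qquad\lambda|z|^2\le q\min(E,Q).
\end{equation}
As $(E+Q)\min(E,Q)\le2EQ$ and $q\le1/\lambda$, it follows that
\begin{equation}\label{products}
 \|u\|\,\|z\|\le E+\sqrt{EQ},\qquad \|u\|\,|z|\le\sqrt{2EQ/\lambda},\qquad |u|\,\|z\|\le\sqrt{EQ/\lambda}.
\end{equation}

\emph{Step 2: The differential inequality.} We have $P'=2\Re\dual{u'}{w}-\dual{G'w}{w}$ and $Q'=2\Re\dual{u'}{u}$. The equation reads $u'=-Gu+\lambda u+h$ with $h=(\tilde\cS-\cS)u-\cB u$. So \eqref{alg} yields
\[
 Qq'=P'-qQ'=2\Re\dual{u'}{z}-\dual{G'w}{w}=2E+2\Re\dual{h}{z}-\dual{G'w}{w}.
\]
By \eqref{split}, \eqref{Sigma}, \eqref{norms} and \eqref{products}, and since $2\sqrt2+2<5$,
\begin{align*}
 2|\dual{h}{z}|&\le2\omega\bigl(E+\sqrt{EQ}\bigr)+5\beta\sqrt{EQ/\lambda},\\
 \dual{G'w}{w}&\le\frac\omega\eps\,qQ+\lambda'\Bigl(q^2Q+\frac{qE}{\lambda}\Bigr).
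\end{align*}
Insert these bounds into $p'=\lambda'q+\lambda q'$. With $d=\lambda E/Q$, and using $p\le1$, the result is
\[
 p'\ge\frac{\lambda'}{\lambda}\,p(1-p)+\Bigl(2-2\omega-\frac{\lambda'}{\lambda^2}\Bigr)d-2\omega\sqrt{\lambda d}-5\beta\sqrt d-\frac\omega\eps .
\]
The coefficient of $d$ is at least $\frac32$ by \eqref{H1}. Moreover $2\omega\sqrt{\lambda d}\le\frac d4+4\lambda\omega^2$ and $5\beta\sqrt d\le\frac d4+25\beta^2$. Therefore \eqref{H2} gives
\begin{equation}\label{pineq}
 p'\ge d+\frac{\lambda'}{\lambda}\Bigl(p(1-p)-\frac3{16}\Bigr)-\eta\qquad\text{a.e.\ on }I.
\end{equation}

\emph{Step 3: Conclusion.} The inequality $E\ge0$ implies $p\ge\lambda Q/R\ge\lambda/(\lambda+MN)$, so $p(t_0)\ge\frac34$. Where $\frac14\le p\le\frac34$ we have $p(1-p)\ge\frac3{16}$, and hence $p'\ge-\eta$. If $p$ took a value below $\frac12$, there would be an interval on which $p$ stays in $[\frac14,\frac34]$ and drops by more than $\frac14$. This contradicts $\int\eta\le\frac14$. Thus $p\ge\frac12$ on $I$, and \eqref{norms} gives
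\[
 N\le(d+\lambda)/p\le2(d+\lambda).
\]
Now integrate \eqref{pineq}, using $p(t)-p(t_0)\le\frac14$ and $0\le\lambda'/\lambda\le\lambda/4$. This shows that $\int_Id\le\frac12+\frac3{64}\int_I\lambda$, whence $\int_IN\le1+3\int_I\lambda<\infty$. By \eqref{energy}, $\log|u|$ is therefore bounded below on $I$. As $u$ is continuous in $H$, we conclude that $I=[t_0,t_1]$, and \eqref{Nint} follows.
\end{proof}

\subsection{The Osgood Case}
Proposition~\ref{key-prop} reduces backward uniqueness to a property of the scalar equation
\begin{equation}\label{ode}
 \eps'(t)=-8\,\omega(t,\eps(t)).
\end{equation}

\begin{Proposition}\label{ode-prop}
Let $\A$ have a symmetric principal part. Suppose that, whenever $0<t_0<t_1\le T$, every positive solution of \eqref{ode} on $[t_0,t_1[\,$ with $\eps(t_0)\le\min(t_0,1)$ has a positive infimum. Then every $U(t,s)$ is injective.
\end{Proposition}
\begin{proof}
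Otherwise some free solution $u$ with $u(s)\ne0$ has a first zero $t_1>s$. Choose $t_0\in\,]s,t_1[\,$ with $u(t_0)\in V$ and $25\int_{t_0}^{t_1}\beta^2\le\frac14$. Then choose $\eps_0\le\min(t_0,1)$ so small that $1/\eps_0\ge3MN(t_0)$ and that $\omega(t,\eps)\le\frac1{32}$ for all $t$ and all $\eps\le\eps_0$.

By Peano's theorem, \eqref{ode} has a non-increasing solution with $\eps(t_0)=\eps_0$. By hypothesis it can be continued as a positive solution to $[t_0,t_1]$. Take $\lambda=1/\eps$ and $\eta=25\beta^2$. Then $\lambda'/\lambda^2=|\eps'|=8\omega\le\frac14$, and
\[
 \frac\omega\eps+4\lambda\omega^2\le\frac32\,\frac\omega\eps=\frac3{16}\frac{\lambda'}\lambda .
\]
So Proposition~\ref{key-prop} applies and gives $u(t_1)\ne0$, a contradiction.
\end{proof}

\begin{Corollary}\label{O-cor}
Under \textup{(O)}, every $U(t,s)$ is injective.
\end{Corollary}
\begin{proof}
Let $\eps$ be a solution as in Proposition~\ref{ode-prop}, and put $\bar m(t)=\int_0^1m(t-\theta\eps(t))\,d\theta$. For fixed $\theta$, the map $t\mapsto t-\theta\eps(t)$ takes values in $[0,T]$ and has derivative at least $1$. Hence $\int_{t_0}^{t_1}\bar m\le\int_0^Tm$. From \eqref{Ocond} and $\eps\le\mu(\eps)$ we get
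\[
 \omega(t,\eps(t))\le C_\phi\,\mu(\eps(t))\bigl(m(t)+2\bar m(t)\bigr).
\]
Therefore \eqref{ode} gives $\int_{\eps(t)}^{\eps(t_0)}ds/\mu(s)\le24\,C_\phi\int_0^Tm$. By \eqref{osgood}, $\inf\eps>0$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{border-thm}]
Let $\eps$ again be as in Proposition~\ref{ode-prop}. The bound $\omega\le\frac12C_\phi\Gamma\eps/(T-t)$ gives $\eps(t)\ge c(T-t)^{4C_\phi\Gamma}$. The H\"older bound $\omega\le c\eps^\alpha$ then yields
\[
 -\eps'/\eps\le c\,\eps^{\alpha-1}\le c\,(T-t)^{-4C_\phi\Gamma(1-\alpha)} .
\]
The right-hand side is integrable if $\Gamma(1-\alpha)<c_1:=1/(4C_\phi)$, and then $\inf\eps>0$.
\end{proof}

\subsection{The Quasi-Analytic Case}
For completeness we give a short proof of the time regularity needed under (QA).

\begin{Proposition}\label{QA-prop}
Under \textup{(QA)}, every $U(t,s)$ is injective.
\end{Proposition}
\begin{proof}
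As (QA) is inherited by subintervals, it suffices to treat $U(T,0)$. Let $u\in X$ be a free solution, and fix $\sigma_0\in\,]0,1[\,$. For $\sigma\in[\sigma_0,1]$ put
\[
 u_\sigma(t)=u(\sigma t),\qquad \Pi_\sigma v=\bigl(v'+\sigma\A(\sigma\,\cdot)v,\ v(0)\bigr).
\]
Then $\Pi_\sigma u_\sigma=(0,u(0))$, and $\Pi_\sigma$ is an isomorphism by \eqref{lions}. It depends smoothly on $\sigma$ in operator norm. Since
\[
 \partial_\sigma^j(\sigma\A(\sigma t))=\sigma t^j\A^{(j)}(\sigma t)+jt^{j-1}\A^{(j-1)}(\sigma t),
\]
there is a $K$ with $\|\partial_\sigma^j\Pi_\sigma\|\le K^jj!\,\ell_j^{\,j}$ for $j\ge1$. By compactness, $\|\Pi_\sigma^{-1}\|\le K'$ for some $K'$.

It follows that $\sigma\mapsto u_\sigma\in X$ is smooth. Let $w_n=\|\partial_\sigma^nu_\sigma\|_X/(n!\,\ell_n^{\,n})$. Leibniz' rule and $\ell_j^{\,j}\ell_{n-j}^{\,n-j}\le\ell_n^{\,n}$ give $w_n\le K'\sum_{j=1}^nK^jw_{n-j}$. By induction, $w_n\le w_0(K(1+K'))^n$. Evaluation at $t=T$ shows that $u\in C^\ell([\sigma_0T,T];H)$.

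Moreover, $u=(\A+C_3)^{-1}(C_3u-u')$ is smooth on $[\sigma_0T,T]$ with values in $V$. If $u(T)=0$, repeated differentiation of $u'=-\A u$ therefore gives $u^{(n)}(T)=0$ for all $n$. The Denjoy--Carleman theorem, applied to $\ip{u}{v}$ for each $v\in H$, shows that $u=0$ on $[\sigma_0T,T]$. Letting $\sigma_0\to0$ we obtain $u(0)=0$.
\end{proof}

\section{Abstract Final Value Problems}\label{fvp-sect}

\subsection{Well-Posedness}
With injectivity at hand, the data space is constructed as in \cite[Sect.~4]{CJ18}.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Injectivity was shown in Corollary~\ref{O-cor} and Proposition~\ref{QA-prop}. Let $\tilde U$ be the evolution operators of the forms $\overline{\dual{\A(T-t)w}{v}}$. These forms satisfy \eqref{coercive}, and they satisfy (O) or (QA) when $\A$ does. If $u$ and $\tilde u$ are free solutions for the two families, then $\ip{u(r)}{\tilde u(T-r)}$ is constant by \eqref{leibniz}. So $U(t,s)^*=\tilde U(T-s,T-t)$. This operator is injective, whence $U(t,s)$ has dense range.

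By \eqref{lions}, the solutions in $X$ of $u'+\A u=f$ are the functions $U(t,0)u_0+u_f(t)$ with $u_0\in H$. Such a function has final value $u_T$ if and only if $U(T,0)u_0=u_T-y_f$. This proves the criterion \eqref{cc}, the uniqueness and \eqref{sol}.

Finally, $(f,u_0)\mapsto(f,\,U(T,0)u_0+y_f)$ is a bijection from $L_2(0,T;V^*)\oplus H$ onto $Y$. The norm \eqref{Ynorm} of the image is equivalent to the norm of $(f,u_0)$, because $U(T,0)$ and $f\mapsto y_f$ are bounded. Hence $Y$ is complete, and composition with \eqref{lions} gives the asserted isomorphism.
\end{proof}

\subsection{Stability in the Norm of $H$}
The choice $\lambda=1/\eps$ was adequate for uniqueness. For the optimal estimate we instead balance the first two terms of \eqref{H2}, which leads to \eqref{tau}.

\begin{proof}[Proof of \eqref{stab}]
By Corollary~\ref{O-cor}, $u$ has no zero. In this proof all constants depend only on $\mu$, $L$, $M$ and $T$. By \eqref{energy},
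\begin{equation}\label{N0t}
 \int_0^tN\,ds\le2\nu(t)+4L^2T\le c\,\nu(t).
\end{equation}
So there is $t_0\in\,]0,t[\,$ with $u(t_0)\in V$ and $N(t_0)\le c\nu(t)/t$.

Put $K=\frac{16}3(C_\phi L+4C_\phi^2L^2+25L^2)$. With a constant $K_0\ge1$ to be fixed, define $\lambda$ and $\eps$ on $[t_0,T]$ by
\[
 \lambda(t_0)=K_0\frac Tt\nu(t),\qquad \Theta(\lambda(s))=\Theta(\lambda(t_0))+K(s-t_0),\qquad \eps=\tau(\lambda).
\]
This is possible because $\Theta$ is unbounded. We have $\lambda'=K/\eps^2$ and $1/\lambda=\eps\mu(\eps)$. With Lemma~\ref{tau-lem} this gives
\[
 \frac{\lambda'}{\lambda}=K\frac{\mu(\eps)}\eps,\qquad \frac{\lambda'}{\lambda^2}=K\mu(\eps)^2,\qquad |\eps'|\le K\mu(\eps),\qquad \omega\le C_\phi L\mu(\eps).
\]
As $\mu(\eps)/\eps\ge1$, the choice of $K$ yields \eqref{H2} with $\eta=0$. Since $\eps\le\tau(K_0)$, a sufficiently large $K_0$ ensures both \eqref{H1} and $\lambda(t_0)\ge3MN(t_0)$.

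Now \eqref{energy}, \eqref{N0t} and \eqref{Nint} give
\[
 \nu(T)\le1+L^2T+(M+1)\bigl(c\nu(t)+1+3T\lambda(T)\bigr)\le K_1\lambda(T)
\]
for some $K_1\ge1$, because $1\le\nu(t)\le\lambda(T)$. Two applications of \eqref{Theta2} yield \eqref{stab} with $C=KT+\log(K_0K_1)$.
\end{proof}

\begin{Example}
One always has $|u(t)|\le c|u(0)|e^{-\nu(t)}$, so \eqref{stab} bounds $|u(t)|$ in terms of $|u(0)|$ and $|u(T)|$. Put $\vartheta=e^{-C}$.

For $\mu(s)=s$ we have $\Theta=\log$, and \eqref{stab} gives the classical H\"older estimate
\[
 |u(t)|\le c\,|u(0)|^{1-\vartheta t/T}|u(T)|^{\vartheta t/T}.
\]
If $\mu(s)=s\log(e/s)$ on $\,]0,1]$, then $\tau(\lambda)\ge1/\lambda$ implies $\Theta'(\lambda)\ge1/(\lambda\log(e\lambda))$. In this case \eqref{stab} gives
\[
 |u(t)|\le c\,|u(0)|\exp\Bigl(-\frac{t}{eT}\Bigl(\log_+\frac{|u(0)|}{|u(T)|}\Bigr)^{\vartheta}\Bigr).
\]
An estimate of this type was obtained in \cite{DJPr15} for coefficients that are Lipschitz in $x$.
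\end{Example}

\section{Equations in Divergence Form With Final Data}\label{pde-sect}
Let $\Omega\subset\R^n$ be any non-empty open set, and let the coefficients be as described after \eqref{model}. We assume that, for some Osgood modulus $\mu$,
\begin{equation}\label{a-osgood}
 \|\mathbf a(t,\cdot)-\mathbf a(r,\cdot)\|_{L_\infty(\Omega)}\le c\,\mu(|t-r|).
\end{equation}

\subsection{The Boundary Homogeneous Case}
Let $H=L_2(\Omega)$, and let $V$ be a closed subspace of $H^1(\Omega)$ containing $H^1_0(\Omega)$. This includes Dirichlet, Neumann and mixed conditions. The operator in \eqref{model} corresponds to $\A=\cS+\cB$, where
\begin{align*}
 \dual{\cS(t)v}{w}&=\int_\Omega(\mathbf a\nabla v\cdot\nabla\bar w+v\bar w)\,dx,\\
 \dual{\cB(t)v}{w}&=\int_\Omega\bigl((\mathbf b\cdot\nabla v)\bar w+v\,\mathbf c\cdot\nabla\bar w+(c_0-1)v\bar w\bigr)\,dx .
\end{align*}
Give $V$ a suitable multiple of the $H^1$-norm. Then \eqref{coercive} and (O) hold, with constant $\beta$ and $m$. Hence:

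\begin{Corollary}\label{pde-cor}
Under \eqref{a-osgood}, Theorem~\ref{main-thm} and the estimate \eqref{stab} apply to the equation in \eqref{model}, with the homogeneous boundary condition defined by $V$.
\end{Corollary}

\subsection{The Inhomogeneous Case}
Let $V=H_0^1(\Omega)$, and denote the corresponding space $X$ by $X_0$. It is a closed subspace of the Banach space
\[
 X_1=L_2(0,T;H^1(\Omega))\cap C([0,T];L_2(\Omega))\cap H^1(0,T;H^{-1}(\Omega)).
\]
As $\partial\Omega$ is arbitrary, we take the boundary data in the quotient $Z=X_1/X_0$. The boundary condition in \eqref{model} then means that the class $[u]$ equals $g$.

The differential operator $\mathcal L$ in \eqref{model}, taken in the distribution sense, is bounded from $X_1$ to $L_2(0,T;H^{-1}(\Omega))$. Consider the bounded map
\begin{equation}\label{ibvp}
 X_1\ni u\mapsto(\mathcal Lu,[u],u(0))\in L_2(0,T;H^{-1}(\Omega))\oplus Z\oplus L_2(\Omega).
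\end{equation}
It is bijective, as one sees from \eqref{lions} after subtracting a representative of the boundary data. So it is an isomorphism. Let $-z_g$ be the final value of the function that \eqref{ibvp} maps to $(0,g,0)$. Then $g\mapsto z_g$ is bounded $Z\to L_2(\Omega)$.

\begin{Theorem}\label{pde-thm}
Assume \eqref{a-osgood}, and let $f\in L_2(0,T;H^{-1}(\Omega))$, $g\in Z$ and $u_T\in L_2(\Omega)$. Then \eqref{model} is solvable in $X_1$ if and only if
\[
 u_T-y_f+z_g\in D(U(T,0)^{-1}).
\]
Give the space $Y_1$ of such data the graph norm of $(f,g,u_T)\mapsto U(T,0)^{-1}(u_T-y_f+z_g)$. Then $u\mapsto(\mathcal Lu,[u],u(T))$ is an isomorphism $X_1\to Y_1$.
\end{Theorem}
\begin{proof}
By linearity, the function that \eqref{ibvp} maps to $(f,g,u_0)$ has the final value $U(T,0)u_0+y_f-z_g$. The operator $U(T,0)$ is injective by Corollary~\ref{pde-cor}. Hence
\[
 (f,g,u_0)\mapsto(f,\,g,\,U(T,0)u_0+y_f-z_g)
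\]
is a bijection onto $Y_1$, and it is bounded in both directions. It remains to compose it with \eqref{ibvp}.
\end{proof}

\begin{Remark}
For smooth bounded $\Omega$, the trace map from $H^1(\,]0,T[\,\times\Omega)\subset X_1$ to $H^{1/2}(\,]0,T[\,\times\partial\Omega)$ has a bounded right inverse; cf.\ \cite[Sect.~5.2]{CJ18}. So the latter space embeds continuously into $Z$. For the heat equation, $z_g$ is the improper Bochner integral found in \cite{CJ18}. Thus Theorem~\ref{pde-thm} extends the well-posedness in \cite[Thm.~2]{CJ18}.
\end{Remark}

\section{Optimality of the Conditions}\label{opt-sect}

\subsection{Symmetric Forms}
Let $\mu$ be any modulus. Given $\lambda_0\ge1$ and $t_0\ge0$, define
\[
 \tau_j=\tau(\lambda_j),\qquad \lambda_{j+1}=\lambda_j+1/\tau_j,\qquad t_{j+1}=t_j+\tau_j .
\]
Then $\lambda_j\to\infty$ and $\lambda_{j+1}=\lambda_j(1+\mu(\tau_j))\le2\lambda_j$. As $\lambda\tau(\lambda)$ is non-decreasing, $\tau_{j+1}\ge\tau_j/2$. Consequently
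\begin{equation}\label{steps}
 \tau_j/4\le\Theta(\lambda_{j+1})-\Theta(\lambda_j)\le\tau_j .
\end{equation}
Let $H$ have the orthonormal basis $(e_j)_{j\ge0}$. Define $V$ by $\|v\|^2=\frac12\sum\lambda_j|\ip{v}{e_j}|^2$, and let $\Lambda e_j=\lambda_je_j$.

The solution will be rotated from $e_j$ to $e_{j+1}$ during $[t_j,t_{j+1}]$. Fix a real $\psi\in C^\infty([0,1])$ that equals $0$ near $0$ and $\pi/2$ near $1$. On $[t_j,t_{j+1}]$, with $\psi$ and $\psi'$ evaluated at $(t-t_j)/\tau_j$, put
\begin{gather*}
 \xi=\cos\psi\;e_j+\sin\psi\;e_{j+1},\qquad \xi^\perp=-\sin\psi\;e_j+\cos\psi\;e_{j+1},\\
 \cE(t)v=-\tau_j^{-1}(\psi'+\sin\psi\cos\psi)\bigl(\ip{v}{\xi}\xi^\perp+\ip{v}{\xi^\perp}\xi\bigr).
\end{gather*}
For $t\le t_0$ let $\xi=e_0$, and let $\cE=0$ outside the intervals $[t_j,t_{j+1}]$. Since $\lambda_{j+1}-\lambda_j=1/\tau_j$, one finds $\xi'+(\Lambda+\cE)\xi=\ip{\Lambda\xi}{\xi}\xi$. So for $t<\sup t_j$ the function
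\begin{equation}\label{ladder}
 u(t)=\exp\Bigl(-\int_0^t\ip{\Lambda\xi}{\xi}\,ds\Bigr)\xi(t)
\end{equation}
solves $u'+\cS u=0$, where $\cS=\Lambda+\cE$ is symmetric.

On $[t_j,t_{j+1}]$ the operator $\cE$ acts in the span of $e_j$ and $e_{j+1}$, and $1/(\lambda_j\tau_j)=\mu(\tau_j)$. Hence there is an absolute constant $C_\psi$ such that, in $\B(V,V^*)$,
\begin{equation}\label{Ebounds}
 \|\cE(t)\|\le C_\psi\mu(\tau_j),\qquad\|\cE'(t)\|\le C_\psi\mu(\tau_j)/\tau_j\qquad\text{for }t_j\le t\le t_{j+1}.
\end{equation}
As $\mu(s)/s$ is non-increasing, this gives $\|\cE(t)-\cE(r)\|\le C_\psi\mu(|t-r|)$ for $r$, $t$ in the same interval. Since $\cE(t_j)=0$ for all $j$, we get
\[
 \|\cS(t)-\cS(r)\|\le2C_\psi\,\mu(|t-r|)\qquad\text{for all }r,t.
\]
For large $\lambda_0$ we have $\|\cE\|\le1$, and then \eqref{split} holds with $M=3$ and $\cB=0$.

\begin{proof}[Proof of Theorem~\ref{sharp-thm}\textup{(a)}]
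Here $\Theta$ is bounded. By \eqref{steps}, $\sum\tau_j\le T$ for large $\lambda_0$, so $t_0$ can be chosen such that $t_j\to T$. As $\lambda_j\tau_j\ge1$, the integral in \eqref{ladder} diverges for $t\to T$. Hence $|u(t)|\to0$, while $u(0)=e_0$. The identity $(|u|^2)'=-2\dual{\cS u}{u}$ shows that $u\in L_2(0,T;V)$, and the equation then gives $u\in X$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{border-thm}]
Take $\mu(s)=s^\alpha$ in the preceding proof. By \eqref{steps} and \eqref{Theta1}, $T-t_j\le8\tau_j^{1-\alpha}/(1-\alpha)$. So \eqref{Ebounds} gives $(T-t)\|\cS'(t)\|\le8C_\psi/(1-\alpha)$, and $c_2=8C_\psi$ will do.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem~\ref{stab-thm}]
Now $t_j\to\infty$ by \eqref{steps}. Take $T=3$ and $t_0=1$, and let $\lambda_0$ be so large that also $\tau_0\le\frac12$. If $t_n\le2<t_{n+1}$, then $t_n-t_0\ge\frac12$, so $\Theta(\lambda_n)\ge\Theta(\lambda_0)+\frac18$ by \eqref{steps}. From \eqref{ladder} we get $\nu(1)=1+\lambda_0$ and $\nu(3)\ge\lambda_n$.

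If $\mu(s)/s\to\infty$, then \eqref{Theta2} shows that $\Theta(3\nu(1))-\Theta(\lambda_0)\to0$ for $\lambda_0\to\infty$. Hence, for all large $\lambda_0$,
\[
 \Theta(\nu(3))-\Theta(3\nu(1))\ge\tfrac1{10}.
\]
If $\tilde\Theta'/\Theta'\to\infty$, it follows that $\tilde\Theta(\nu(3))-\tilde\Theta(3\nu(1))\to\infty$, although $\mu$, $L$, $M$ and $T$ are fixed.
\end{proof}

\subsection{Non-Symmetric Forms}
We turn to Theorem~\ref{sharp-thm}(b). The operator $\A_0$ will be a direct sum of Jordan blocks of increasing size. The solution passes through all blocks in finite time, distributed among them according to a Poisson law whose parameter $F(t)$ tends to infinity. It solves $u'+\A_0u=0$ up to a relative error of size $e^{-cF(t)}$, and the term of rank one removes this error.

\subsubsection*{The clock}
Assume $\sum1/(n\ell_n)<\infty$, and put $\ell(s)=\ell_{\lceil s\rceil}$ for $s>0$. Define $g$ and $\delta$ by
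\[
 \frac1{g(z)}=\int_0^\infty\frac{ds}{\ell(s)(s+z)^2},\qquad
 \delta(x)=\frac{x}{g(x)}=\int_0^\infty\frac{ds}{\ell(xs)(1+s)^2}\quad(x>0).
\]
The first integral is holomorphic for $\Re z>0$, and it shows that $x\delta(x)=x^2/g(x)$ is increasing. The second shows that $\delta$ is non-increasing, with $\delta\le1$ and $\delta(n)\ge1/(2\ell_n)$ for $n\ge1$. Consequently, for $0<x\le y$ and $n\ge1$,
\begin{equation}\label{g1}
 (x/y)^2g(y)\le g(x)\le g(y),\qquad 1/\delta(x)\le2\ell_n\max(1,x/n).
\end{equation}
Let $|z-x|\le\varrho x$ with $\varrho\le\frac1{12}$. Then $|(s+x)^2(s+z)^{-2}-1|\le(1-\varrho)^{-2}-1\le3\varrho$ for all $s>0$, so $|g(x)/g(z)-1|\le3\varrho$. Hence $g$ is holomorphic near this disc, and
\begin{equation}\label{g2}
 |g(z)-g(x)|\le4\varrho\,g(x)\qquad\text{for }|z-x|\le\varrho x,\quad\varrho\le\tfrac1{12}.
\end{equation}

Let $F$ solve $F'=g(F)$, $F(0)=1$. It increases to $\infty$ at the time
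\[
 T_0=\int_1^\infty\frac{dx}{g(x)}=\int_0^\infty\frac{ds}{\ell(s)(s+1)}\le\sum_{n\ge1}\frac1{n\ell_n}<\infty .
\]
Let $t\in[0,T_0[\,$ and $x=F(t)$. By \eqref{g2}, $|g|\le\frac43g(x)$ on the disc of radius $x/12$ around $x$. Cauchy's existence theorem therefore extends $F$ holomorphically to $|z-t|<\delta(x)/16$, with
\begin{equation}\label{F}
 |F(z)-x|\le\tfrac43\,g(x)\,|z-t| .
\end{equation}

\subsubsection*{The components}
Fix $\kappa\in\,]0,\frac12]$ with $2\kappa\le\gamma$, and let $\rho=\kappa/150$. For $k\ge1$ and $j\ge0$ put
\begin{gather*}
 \lambda_k=g(k),\qquad d_k=\lceil\kappa\rho k/3\rceil,\\
 y_k=\frac{e^{-2F}F^k}{(k-1)!},\qquad u_{k,j}=(\kappa\lambda_k)^{-j}(\partial_t+\lambda_k)^jy_k .
\end{gather*}
Then $1\le d_k\le k\le\lambda_k\le g(1)k^2$, and
\begin{equation}\label{chain}
 u_{k,j}'+\lambda_ku_{k,j}=\kappa\lambda_ku_{k,j+1}.
\end{equation}

\begin{Lemma}\label{comp-lem}
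Let $t\in[0,T_0[\,$, $x=F(t)$, $k\ge1$ and $h=\max(k,x)$. For $|z-t|\le\rho^2\delta(x)$,
\begin{align}
 |u_{k,j}(z)|&\le\frac{3h}{\kappa\rho}\,e^{-h/4}\qquad(0\le j\le d_k),\label{comp1}\\
 |u_{k,d_k}(z)|&\le\frac{3h}{\kappa\rho}\,e^{-x-7\rho^2h}.\label{comp2}
\end{align}
\end{Lemma}
\begin{proof}
Let $\theta=|k-x|/h$, so that $\min(k,x)=(1-\theta)h$. Taylor's formula gives $k\log(k/x)-k+x\ge(k-x)^2/(2h)$. Together with $k!\ge(k/e)^k$ this yields
\begin{equation}\label{poisson}
 y_k(t)\le k\,e^{-x-\theta^2h/2}.
\end{equation}

On the disc of radius $2\rho\delta(x)$ around $t$, \eqref{F} and \eqref{g2} show that
\[
 |F-x|\le3\rho x,\qquad |g(F)-g(x)|\le12\rho g(x),\qquad |F'/F|\le2/\delta(x)\le2/\delta(h).
\]
Hence $y_k'/y_k=(k-2F)F'/F$ has modulus at most $7h/\delta(x)$ there. By \eqref{g1} we have $|g(k)-g(x)|\le2\theta g(h)$, so on the same disc
\[
 \Bigl|\lambda_k+\frac{y_k'}{y_k}\Bigr|=\Bigl|g(k)-g(F)+(k-F)\frac{F'}F\Bigr|\le(4\theta+18\rho)\,g(h).
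\]
Let $|\zeta|\le R:=\rho\delta(h)$, and note that $R\le\rho\delta(x)$. Integrate the first of the last two bounds from $t$ to $z$, and the second from $z$ to $z+\zeta$. This gives
\begin{equation}\label{growth}
 |e^{\lambda_k\zeta}y_k(z+\zeta)|\le y_k(t)\,e^{(4\rho\theta+25\rho^2)h}.
\end{equation}

The $j$-th derivative of $e^{\lambda_k\zeta}y_k(z+\zeta)$ at $\zeta=0$ is $(\kappa\lambda_k)^ju_{k,j}(z)$. By \eqref{g1}, $\lambda_kR\ge\rho k^2/h$. For $1\le j\le d_k$ we have $j\le k$ and $j-1\le\kappa\rho k/3$, so $j!\le\frac3{\kappa\rho}(\kappa\rho k/3)^j$. This also holds for $j=0$. Using $k\log(h/k)\le h-k\le\theta h$, we obtain
\[
 \frac{j!}{(\kappa\lambda_kR)^j}\le\frac3{\kappa\rho}\Bigl(\frac h{3k}\Bigr)^j\le\frac3{\kappa\rho}\,e^{-j}\Bigl(\frac hk\Bigr)^{1+\rho k}\le\frac{3h}{\kappa\rho k}\,e^{-j+\rho\theta h}.
\]
So Cauchy's inequality, \eqref{poisson} and \eqref{growth} give, for $0\le j\le d_k$,
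\[
 |u_{k,j}(z)|\le\frac{3h}{\kappa\rho}\exp\bigl(-x-j+(5\rho\theta+25\rho^2-\tfrac12\theta^2)h\bigr).
\]
Now \eqref{comp1} follows, because $x+\frac12\theta^2h\ge(1-\theta+\frac12\theta^2)h\ge h/2$ and $5\rho+25\rho^2\le\frac14$. For \eqref{comp2} we use that $d_k\ge50\rho^2(1-\theta)h\ge(50\rho^2-\rho\theta)h$, and that $6\rho\theta-\frac12\theta^2\le18\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp-thm}\textup{(b)}]
Let $H=\bigoplus_{k\ge1}\C^{d_k}$, with coordinates $v_{k,j}$ for $0\le j<d_k$. Define $V$ and $\A_0$ by
\[
 \|v\|^2=\sum_{k,j}\lambda_k|v_{k,j}|^2,\qquad (\A_0v)_{k,j}=\lambda_k(v_{k,j}-\kappa v_{k,j+1}),
\]
where the last term is omitted for $j=d_k-1$. Then $\A_0\in\B(V,V^*)$, and $\dual{\A_0v}{v}$ differs from $\|v\|^2$ by at most $\kappa\|v\|^2$. So $\A_0$ is $V$-elliptic, and $|\Im\dual{\A_0v}{v}|\le2\kappa\Re\dual{\A_0v}{v}$.

Let $u=(u_{k,j})_{k\ge1,\,0\le j<d_k}$. By \eqref{comp1}, the series over $k$ converges uniformly in $V$ on each disc of Lemma~\ref{comp-lem}. Hence $u$ is a smooth $V$-valued function on $[0,T_0[\,$, and $\|u(t)\|\le ce^{-F(t)/8}$, which tends to $0$ for $t\to T_0$. It has no zero before $T_0$, since $y_k>0$.

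By \eqref{chain} we have $u'+\A_0u=r$, where $r_{k,d_k-1}=\kappa\lambda_ku_{k,d_k}$ and all other coordinates of $r$ vanish. Let $\chi\in H$ have the coordinates $\chi_{k,0}=1/k$, the others being $0$. Then
\[
 W:=\ip{u}{\chi}=\sum_{k\ge1}\frac{y_k}{k}=e^{-F}(1-e^{-F}).
\]
With $b=-r/W$ we therefore have
\[
 u'+\A_0u+\ip{u}{\chi}\,b=0\qquad\text{on }[0,T_0[\,.
\]

It remains to estimate $b$. Let $x=F(t)$. On the disc $|z-t|\le\rho^2\delta(x)$, \eqref{F} gives $|F(z)-x|\le2\rho^2x$, and hence $|W(z)|\ge\frac13e^{-x-2\rho^2x}$. By \eqref{comp2}, $b$ is holomorphic there with values in $H$. With $h=\max(k,x)$, and with $c$ independent of $t$,
\[
 |b(z)|\le c\sum_{k\ge1}h^3e^{-5\rho^2h}\le c\,e^{-\rho^2x}.
\]
Now use Cauchy's inequality, \eqref{g1} and the bound $\max(1,x/n)^n\le(2/\rho^2)^ne^{\rho^2x/2}$. They give
\[
 |b^{(n)}(t)|\le c\,n!\,(\rho^2\delta(x))^{-n}e^{-\rho^2x}\le c\,n!\,(4\ell_n/\rho^4)^n\,e^{-\rho^2F(t)/2}.
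\]
So $b$ extends to an element of $C^\ell([0,T_0];H)$ that vanishes to infinite order at $T_0$. In particular \eqref{coercive} holds, and $u$ is a free solution on $[0,T_0]$ with $u(T_0)=0$.

Finally, restrict to an interval $[t_*,T_0]$ and map it affinely onto $[0,T]$. This multiplies $\A_0$ and $b$ by $(T_0-t_*)/T$, and it preserves the properties shown above. For $t_*$ close to $T_0$ we also obtain $|\chi|\,|b(t)|\le\gamma$.
\end{proof}

\section{Final Remarks}\label{final-sect}

\subsection{Applicability}
In the autonomous case with non-empty spectrum, it was shown in \cite[Sect.~6.1]{CJ18} that the compatibility condition is a real restriction, which becomes stronger on longer time intervals. The same holds here, except in the trivial case $V=H$.

\begin{Proposition}
In the situation of Theorem~\ref{main-thm}, let $V\ne H$. Then
\[
 D(U(T,s)^{-1})\subsetneq D(U(T,t)^{-1})\subsetneq H\qquad\text{for }0\le s<t<T.
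\]
\end{Proposition}
\begin{proof}
We have $\Ran U(T,s)=U(T,t)\Ran U(t,s)$, and $U(T,t)$ is injective. So it suffices to show that $U(t,s)$ is never surjective for $s<t\le T$.

If it were, it would have a bounded inverse. For $|v|=1$, the function $u(r)=U(r,s)v$ would then satisfy $|u(r)|\ge c$ on $[s,t]$, uniformly in $v$. By \eqref{lions} we also have $\int_s^t\|u\|^2\,dr\le c$ and $\|u(r)\|_*\le\|v\|_*+c\sqrt{r-s}$. As $|u|^2\le\|u\|\,\|u\|_*$, the integral
\[
 \int_s^t\bigl(\|v\|_*+c\sqrt{r-s}\,\bigr)^{-2}\,dr
\]
is bounded uniformly for $|v|=1$. This forces $\|v\|_*\ge c|v|$ on $H$. By duality $\|w\|\le c|w|$ on $V$, so $V=H$.
\end{proof}

Condition (O) involves only the forms. It therefore applies equally to coercive systems and operators of higher order, whenever the splitting \eqref{split} is available.

The counter-examples in Section~\ref{opt-sect} are abstract. We do not claim that the one in Theorem~\ref{sharp-thm}(b) can be realised by a differential operator. Nor have we determined the best constants in Theorem~\ref{border-thm}.

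\subsection{Notes}
The graph normed data space, and the passage from injectivity to well-posedness in Theorems~\ref{main-thm} and \ref{pde-thm}, are due to Christensen and Johnsen \cite{CJ18}.

Proposition~\ref{key-prop} belongs to the tradition of Dirichlet quotients, as developed by Agmon and Nirenberg \cite{AN67}, Bardos and Tartar \cite{BT73}, Ghidaglia \cite{Ghi86} and Kukavica \cite{Kuk07}. Negative norms have been used in related contexts. The ratio of the $H^{-1}$- and $L_2$-norms serves as a length scale in mixing problems \cite{MD18}, and the Carleman estimate of \cite{DJPa15} is set in $H^{-s}$. We have not met the inequality \eqref{pineq} in the literature.

Regularising the coefficients in time, on a scale tied to the frequency, goes back to Colombini, De Giorgi and Spagnolo \cite{CDS79}. Tarama \cite{Tar97} introduced weights defined through a differential equation involving the modulus. Del Santo and Prizzi \cite{DP05,DP21} brought this idea to parabolic equations, and \eqref{ode} plays a similar role here. Conditional stability for log-Lipschitz and Osgood coefficients was studied in \cite{DJPr15,CDP19}, for differential operators whose coefficients are regular in $x$.

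Regularity of solutions in Denjoy--Carleman classes was treated by Tanabe \cite{Tan67}, who also refers to earlier work on equations given by forms. The proof of Proposition~\ref{QA-prop} uses the well-known device of scaling the time variable; cf.\ Angenent \cite{Ang90}.

Both constructions in Section~\ref{opt-sect} follow the general plan of Pli\'s \cite{Pli63}, also used in \cite{Mil74,Man98}: the solution is moved through infinitely many frequencies in finite time, and the error is absorbed into the operator. The additional ingredient in Theorem~\ref{sharp-thm}(b) is the use of long Jordan blocks. They make the error exponentially small, even though the principal part does not depend on $t$.

\begin{thebibliography}{DJPa15}

\bibitem[AN67]{AN67} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

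\bibitem[Ang90]{Ang90} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem[BT73]{BT73} C.~Bardos and L.~Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. \textbf{50} (1973), 10--25.

\bibitem[CDP19]{CDP19} D.~Casagrande, D.~Del Santo, and M.~Prizzi, \emph{Conditional stability for backward parabolic operators with Osgood continuous coefficients}, arXiv:1902.08573.

\bibitem[CDS79]{CDS79} F.~Colombini, E.~De Giorgi, and S.~Spagnolo, \emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{6} (1979), 511--559.

\bibitem[CJ18]{CJ18} A.-E. Christensen and J.~Johnsen, \emph{Final value problems for parabolic differential equations and their well-posedness}, Axioms \textbf{7} (2018), no.~31; arXiv:1707.02136.

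\bibitem[DJPa15]{DJPa15} D.~Del Santo, C.~J\"ah, and M.~Paicu, \emph{Backward uniqueness for parabolic operators with non-Lipschitz coefficients}, Osaka J. Math. \textbf{52} (2015), 793--815.

\bibitem[DJPr15]{DJPr15} D.~Del Santo, C.~J\"ah, and M.~Prizzi, \emph{Conditional stability for backward parabolic equations with $\mathrm{LogLip}_t\times\mathrm{Lip}_x$-coefficients}, Nonlinear Anal. \textbf{121} (2015); arXiv:1407.4616.

\bibitem[DP05]{DP05} D.~Del Santo and M.~Prizzi, \emph{Backward uniqueness for parabolic operators whose coefficients are non-Lipschitz continuous in time}, J. Math. Pures Appl. (9) \textbf{84} (2005), 471--491.

\bibitem[DP15]{DP15} D.~Del Santo and M.~Prizzi, \emph{A new result on backward uniqueness for parabolic operators}, Ann. Mat. Pura Appl. (4) \textbf{194} (2015), 387--403.

\bibitem[DP21]{DP21} D.~Del Santo and M.~Prizzi, \emph{On backward uniqueness for parabolic equations when Osgood continuity of the coefficients fails at one point}, Ann. Mat. Pura Appl., doi:10.1007/s10231-021-01108-3; arXiv:2009.05659.

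\bibitem[Ghi86]{Ghi86} J.-M. Ghidaglia, \emph{Some backward uniqueness results}, Nonlinear Anal. \textbf{10} (1986), 777--790.

\bibitem[H\"or83]{Hor83} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem[Joh19a]{Joh19a} J.~Johnsen, \emph{Well-posed final value problems and Duhamel's formula for coercive Lax--Milgram operators}, arXiv:1906.03117.

\bibitem[Joh19b]{Joh19b} J.~Johnsen, \emph{Isomorphic well-posedness of the final value problem for the heat equation with the homogeneous Neumann condition}, arXiv:1912.09372.

\bibitem[Kuk07]{Kuk07} I.~Kukavica, \emph{Log-log convexity and backward uniqueness}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2415--2421.

\bibitem[LM60]{LM60} J.-L. Lions and B.~Malgrange, \emph{Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand. \textbf{8} (1960), 277--286.

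\bibitem[LM72]{LM72} J.-L. Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and applications. Vol.~I}, Springer, New York, 1972.

\bibitem[Man98]{Man98} N.~Mandache, \emph{On a counterexample concerning unique continuation for elliptic equations in divergence form with H\"older continuous coefficients}, Math. Phys. Anal. Geom. \textbf{1} (1998), 273--292.

\bibitem[MD18]{MD18} C.~J. Miles and C.~R. Doering, \emph{Diffusion-limited mixing by incompressible flows}, Nonlinearity \textbf{31} (2018), 2346--2359.

\bibitem[Mil74]{Mil74} K.~Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. \textbf{54} (1974), 105--117.

\bibitem[Pli63]{Pli63} A.~Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{11} (1963), 95--100.

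\bibitem[Tan67]{Tan67} H.~Tanabe, \emph{On regularity of solutions of abstract differential equations of parabolic type in Banach space}, J. Math. Soc. Japan \textbf{19} (1967), 521--542.

\bibitem[Tar97]{Tar97} S.~Tarama, \emph{Local uniqueness in the Cauchy problem for second order elliptic equations with non-Lipschitzian coefficients}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 167--188.

\end{thebibliography}
\end{document}
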